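\documentclass[10pt]{scrartcl}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[letterpaper, textheight=22cm, textwidth=14.4cm, centering]{geometry}
\usepackage[colorlinks=true, linktocpage]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{recollect}[subsubsection]{Recollections}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{obs}[subsubsection]{Observation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
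\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\KT}{\mathrm{K}}
\newcommand{\KG}{\underline{\mathrm{K}}_G}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\Sdot}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ex}{^{\mathrm{ex}}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\asm}{\mathrm{asm}}
\newcommand{\catperf}{\underline{\mathrm{Cat}}^{\mathrm{perf}}_G}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\uPos}{\underline{\mathrm{Pos}}}
\newcommand{\uPSh}{\underline{\mathrm{PSh}}^{\mathrm{st}}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\newcommand{\umap}{\underline{\mathrm{map}}}
\newcommand{\nmot}{\underline{\mathrm{NMot}}_G}
\DeclareMathOperator{\Fun}{Fun}
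\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{\LARGE Finite posets and multiplicative norms on equivariant noncommutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-8mm}

\begin{abstract}
For a finite group $G$, we give a short proof that the pointwise and the normed categories of $G$--equivariant noncommutative motives coincide, so that connective equivariant algebraic K--theory admits multiplicative norms. This theorem is due to Hilman for $2$--groups, who used descent along equivariant cubes, and to Hilman--Ramzi in general, who went through localising motives. Our proof rests on two facts. A functor is additive exactly when it inverts an assembly map for each finite poset with a group action, and the norm of such an assembly map is the assembly map of the coinduced poset.
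\end{abstract}

\tableofcontents

\section{Introduction}

Connective algebraic K--theory is corepresented by the unit in the category of noncommutative motives \cite{BGT13}, and it owes its lax symmetric monoidal structure to the tensor product of motives \cite{BGT14}. In the presence of a finite group $G$, one would like the multiplicative norms of \cite{HHR16} to arise in the same way. To this end, Hilman \cite{Hil22} introduced the $G$--category $\catperf$ of perfect--stable $G$--categories and built two categories of motives from it. The \textit{pointwise} motives $\nmot^{\pw}$ are obtained from spectral presheaves on $\catperf$ by imposing the additivity relations, and they corepresent equivariant K--theory $\KG$. The \textit{normed} motives $\nmot^{\nm}$ are obtained by imposing all norms of these relations as well. The purpose of this article is to give a simple proof that the additional relations are redundant.

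\begin{alphThm}[See Theorem \ref{thm:main} and Corollary \ref{cor:main}]\label{thmA}
For every finite group $G$, the comparison functor $\Psi\colon\nmot^{\pw}\to\nmot^{\nm}$ is an equivalence. Hence $\KG\colon\catperf\to\uSp_G$ has a canonical $G$--lax symmetric monoidal structure, and it induces a functor $\CAlg_G(\catperf)\to\CAlg_G(\uSp_G)$ on $G$--$\mathbb{E}_\infty$--algebras.
\end{alphThm}

\noindent For $2$--groups this is the main theorem of \cite[Thm.~D]{Hil22}, and the general case was settled by Hilman and Ramzi \cite[Thm.~D]{HR26}. It is the proof that is new here.

\vspace{1mm}

\textbf{Convention:} Categories are $\infty$--categories throughout, and $G$ is an arbitrary finite group. Additive $G$--functors are required to commute with induction. This condition is used in \cite{Hil22} but is not listed in the definitions there. Remark \ref{rmk:induction} shows that it does not change the normed motives, and that $\Psi$ cannot be an equivalence without it unless $G$ is trivial.

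\subsection*{Multiplicativity and finite posets}

Let $\sU$ be the stable Yoneda functor of $\catperf$. Additivity is usually imposed by inverting the maps $\sU(\D)/\sU(\A)\to\sU(\B)$ for split Karoubi sequences $\A\to\D\to\B$. These maps behave badly under norms. The norm of a quotient involves a colimit over a punctured equivariant cube, and one is led to compare such colimits in categories and in motives.

We avoid this comparison by choosing other generators for the same localisation. Let $H\leq G$, let $P$ be a finite poset with an $H$--action, and let $\sC$ be a perfect--stable $H$--category. Write $P\otimes\sC$ for the perfect--stable $H$--category which freely receives a $P$--shaped diagram of exact functors from $\sC$. For any $G$--functor $F$ from $\catperf$ to a $G$--stable category, the points of $P$ give an \textit{assembly map}
\[
a^F_P(\sC)\colon\bigoplus_{p\in P}F(\sC)\longrightarrow F(P\otimes\sC),
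\]
whose source is the sum indexed by the underlying $H$--set of $P$.

\begin{alphThm}[See Propositions \ref{prop:norm} and \ref{prop:additive}]\label{thmB}\leavevmode
\begin{enumerate}
\item For the Yoneda functor we have $\norm^G_H\big(a^{\sU}_P(\sC)\big)\simeq a^{\sU}_{\Map_H(G,P)}(\norm^G_H\sC)$, and similarly for all indexed tensor products.
\item A $G$--functor $F$ is additive if and only if all of its assembly maps are equivalences.
\end{enumerate}
\end{alphThm}

\noindent Part (1) holds because a point of a product is a tuple of points. In part (2), the posets $\emptyset$, $\Delta^1$ and $H/K$ give back the definition of additivity, and a general poset is handled by removing its maximal elements. The motivic equivalences are therefore generated by a collection of maps which is already closed under norms, and Theorem \ref{thmA} follows by a formal argument, Lemma \ref{lem:saturation}.

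For example, let $G=C_2$. The relation $\sU(\sC)\oplus\sU(\sC)\to\sU(\sC^{\Delta^1})$ is the assembly map of $\Delta^1$. Its norm is the assembly map of the square $\Delta^1\times\Delta^1$ with the flip action. This is a motivic equivalence since we may remove first the top vertex and then the free orbit below it, leaving a point.

\vspace{2mm}

\textbf{Relation to other work.} The proof in \cite[\S3, \S4.3]{Hil22} develops a theory of parametrised cubes, proves a descent statement for $C_2$--pushouts, and then climbs a chain of subgroups of index $2$. The proof in \cite{HR26} first treats localising motives, using their description as a Dwyer--Kan localisation, categorical isotropy separation and a filtration of equivariant cubes. It then deduces the additive case from the norms on nonconnective K--theory. Our argument involves no colimits of cubes of categories, no isotropy separation, no induction on the group and no localising invariants. In exchange, it says nothing about nonconnective K--theory, which is the main subject of \cite{HR26}. Norms on connective K--theory, without a statement about motives, were also constructed in \cite{EH23,CHLL24} from the polynomial functoriality of \cite{BGMN21}, which we do not use.

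Like the two earlier proofs, we take as given the norms on $\catperf$ and on presheaf categories, without which Theorem \ref{thmA} cannot be stated. Their construction, begun in \cite{Nar17,NS22} and completed in \cite{HJS26}, is substantial and does use cubes. What we need from it is listed in Recollections \ref{rec:foundations}.

Several of our ingredients have precedents. The reduction of additivity to arrow categories is Waldhausen's \cite[\S1.3]{Wal85}. Both this reduction and the description of the norm of $\mathrm{Sp}^{\Delta^1}$ as a category of cubical diagrams are used in \cite{Hil22}. Filtering an equivariant cube layer by layer is familiar from \cite[App.~A]{HHR16}, and general finite $G$--posets appear in \cite[App.~C]{HR26} in connection with finiteness. For the trivial group, Theorem \ref{thmB} (2) amounts to the well known computation of additive invariants of incidence algebras. Relatives of Lemma \ref{lem:saturation} can be found in \cite[Lem.~3.22]{Nar17}, \cite[\S6]{BH21}, \cite[Lem.~2.3.6, Lem.~4.3.5]{Hil22} and \cite[\S3]{HJS26}, and the successor step in its proof is the computation of \cite[Lem.~2.3.6]{Hil22}. Our contribution is to take the assembly maps of all finite posets as the generating relations.

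\vspace{2mm}

\textbf{Outline of paper.} In \S\ref{sec:norms} we fix the setting and reduce the compatibility of a localisation with norms to a condition on generators. Theorem \ref{thmB} is proved in \S\ref{sec:posets} and Theorem \ref{thmA} in \S\ref{sec:motives}.

\section{Norms and localisations}\label{sec:norms}

We recall the language of $G$--symmetric monoidal categories in \S\ref{subsec:setup}, and prove the one general lemma that we need in \S\ref{subsec:localisations}. For parametrised colimits, Kan extensions and the Yoneda lemma, we refer to \cite{Sha23}.

\subsection{The setting}\label{subsec:setup}

\begin{nota}
A $G$--category $\E$ is a functor $\mathcal{O}_G\op\to\mathrm{Cat}$, extended to finite $G$--sets by sending disjoint unions to products. We write $\E_H$ for its value at $G/H$, and we call all of its structure functors, including the conjugations, \textit{restrictions}. The left adjoint of $\Res^H_K$ is the \textit{induction} $\Ind^H_K$. A $G$--category is \textit{$G$--stable} if it is fibrewise stable and $G$--semiadditive. The $G$--category of genuine spectra is denoted by $\uSp_G$ or $\uSp$.

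A $G$--symmetric monoidal structure on $\E$ provides an \textit{indexed tensor product} $w_\otimes\colon\E_S\to\E_T$ for each map $w\colon S\to T$ of finite $G$--sets, compatibly with composition and base change. For $w\colon\coprod_iG/K_i\to G/H$ with $K_i\leq H$, it is given by $(X_i)\mapsto\bigotimes_i\norm^H_{K_i}X_i$. We call a collection of objects or of morphisms in the fibres of $\E$ \textit{multiplicative} if it is closed under equivalences, restrictions and all indexed tensor products, including the empty one.
\end{nota}

\begin{recollect}[Distributivity, {\cite[Def.~3.2.3]{NS22}}]
Let $\E$ be a $G$--cocomplete $G$--symmetric monoidal category and let $w\colon S\to T$ be as above. Write $w_*$ for the indexed product of parametrised categories. A cocone $c\colon J^{\triangleright}\to\E$ parametrised over $S$ gives a cocone
\[
w_\otimes c\colon(w_*J)^{\triangleright}\longrightarrow w_*(J^{\triangleright})\xrightarrow{\,w_*c\,}w_*w^*\E\xrightarrow{\,w_\otimes\,}\E
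\]
parametrised over $T$. We say that $\E$ is \textit{distributive} if $w_\otimes c$ is a colimit cocone whenever $c$ is one.
\end{recollect}

\begin{obs}\label{obs:comparison}
For a cocone $c$, let $\gamma(c)\colon\colim_Jc\to c(\infty)$ be the comparison map to its value at the cone point. If $\E$ is distributive, then
\[
w_\otimes\gamma(c)\simeq\gamma(w_\otimes c).
\]
Indeed, the colimit cocone on $c|_J$ maps to $c$ by the identity on $J$ and by $\gamma(c)$ at the cone point, and we may apply $w_\otimes$ to this map of cocones.
\end{obs}

\begin{recollect}[Foundations]\label{rec:foundations}
The fibre of $\catperf$ at $G/H$ consists of the small idempotent--complete $H$--stable categories and the \textit{exact} functors, that is, the $H$--functors preserving finite $H$--colimits. For a small parametrised category $J$ we put $\uPSh(J)\coloneqq\uFun(J\op,\uSp)$, and we write $\sU\colon J\to\uPSh(J)$ for the Yoneda embedding followed by $\Sigma^\infty_+$. We shall use the following facts, none of which concerns Karoubi sequences or K--theory.
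\begin{enumerate}
\item[(F1)] The $G$--category $\catperf$ is $G$--semiadditive \cite[\S2.5]{Hil22}. Ind--completion identifies it with a non--full $G$--symmetric monoidal subcategory of the presentable $G$--stable categories, namely that of the compactly generated ones and the left adjoints preserving compact objects \cite[Thms.~B, D, E]{HJS26}. Its unit is $\uSp^{\omega}$ and its internal hom is $\uFun\ex$.
\item[(F2)] With its left Kan extension functoriality, $\uPSh$ is a $G$--symmetric monoidal functor from small $G$--categories, under indexed products, to presentable $G$--stable categories \cite[Prop.~3.19]{Nar17}, \cite[\S3, Thm.~D]{HJS26}. If $J$ is $G$--symmetric monoidal, then Day convolution makes $\uPSh(J)$ distributive, and both $\sU$ and the unit $\uSp\to\uPSh(J)$ are $G$--symmetric monoidal, cf.~\cite[Thm.~3.2.6, Cor.~6.0.12]{NS22}.
\item[(F3)] Suppose that the maps inverted by a $G$--Bousfield localisation $L$ of a $G$--symmetric monoidal category form a multiplicative collection. Then $L$ refines uniquely to a $G$--symmetric monoidal functor \cite[Lem.~5.27]{QS21}. Moreover, a $G$--right adjoint of a $G$--symmetric monoidal functor is canonically $G$--lax symmetric monoidal, cf.~\cite[Cor.~7.3.2.7]{HA}.
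\end{enumerate}
\end{recollect}

\subsection{Multiplicative localisations}\label{subsec:localisations}

In this subsection, $J$ is a small $G$--symmetric monoidal category.

\begin{nota}
Let $\R$ be an essentially small collection of morphisms in $\uPSh(J)$ which is closed under restrictions. Let $\langle\R\rangle$ be the smallest collection of objects which contains the cofibres of the maps in $\R$ and is closed under fibrewise colimits, desuspensions and inductions. By the double coset formula, it is closed under restrictions as well. We write $\overline{\R}$ for the collection of maps with cofibre in $\langle\R\rangle$. These are exactly the maps inverted by the $G$--Bousfield localisation
\[
L_\R\colon\uPSh(J)\longrightarrow L_\R\uPSh(J)
\]
with kernel $\langle\R\rangle$. This is the universal $G$--colimit--preserving functor to a presentable $G$--stable category which inverts $\R$.
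\end{nota}

\begin{lem}\label{lem:saturation}
If $\R$ is multiplicative and contains the identity of $\sU(j)$ for every object $j$ in every fibre of $J$, then $\overline{\R}$ is multiplicative.
\end{lem}
\begin{proof}
Let $\W_0$ consist of the maps equivalent to some $r\otimes X$, where $r\in\R$ and $X$ is an object in the same fibre. This collection is multiplicative, is closed under desuspensions, and contains $\R$ and all identities. It is contained in $\overline{\R}$. Indeed, the objects $\Ind^H_K\sU(j)$ generate $\uPSh(J)_H$ under colimits and desuspensions, and $r\otimes\Ind^H_K\sU(j)\simeq\Ind^H_K(\Res^H_Kr\otimes\sU(j))$ is induced from a map in $\R$.

We now close $\W_0$ under parametrised colimits in the arrow category $\uPSh(J)^{\Delta^1}$. Let $\W_{\alpha+1}\supseteq\W_\alpha$ consist of the colimits of small parametrised diagrams with values in $\W_\alpha$, take unions at limit ordinals, and let $\W$ be the union of all the $\W_\alpha$. Each $\W_\alpha$ is multiplicative, by induction on $\alpha$. Closure under restrictions is clear, and so is the limit step, since an indexed tensor product has finitely many inputs. For the successor step, let $w\colon S\to T$ be given and let $d\colon I\to\W_\alpha$ be a diagram over $S$. By distributivity,
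\[
w_\otimes\colim_Id\simeq\colim_{w_*I}\,(w_\otimes\circ w_*d).
\]
Each value of the diagram on the right is a tensor product of values of $d$, indexed by a base change of $w$, and so lies in $\W_\alpha$. This completes the induction and shows that $\W$ is multiplicative.

It remains to see that $\W=\overline{\R}$. Since $\overline{\R}$ is closed under parametrised colimits, it contains $\W$. For the converse, note that $\W$ is closed under colimits and desuspensions, so that it is fibrewise a stable subcategory of the arrow category. For any $f\colon X\to Y$, the cofibre sequence of arrows
\[
\id_X\longrightarrow f\longrightarrow(0\to\cofib f)
\]
thus shows that $f\in\W$ if and only if $(0\to\cofib f)\in\W$. The objects $Z$ with $(0\to Z)\in\W$ therefore include the cofibres of the maps in $\R$, and they are closed under colimits, desuspensions and inductions. Hence they include $\langle\R\rangle$, which gives $\overline{\R}\subseteq\W$.
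\end{proof}

\section{Assembly maps for finite posets}\label{sec:posets}

This section contains the proof of Theorem \ref{thmB}. We construct the assembly maps and compute their norms in \S\ref{subsec:assembly}, and we relate them to additivity in \S\ref{subsec:additive}.

\subsection{Assembly maps and their norms}\label{subsec:assembly}

\begin{cons}\label{cons:posets}
We regard a finite $H$--poset $P$ as the $H$--category $H/K\mapsto P^K$, and we write $P^\delta$ for its underlying $H$--set. Finite posets then form a full $G$--subcategory $\uPos$ of the $G$--category of small $G$--categories. It is closed under indexed products, the product along $G/K\to G/H$ being the coinduction $P\mapsto\Map_K(H,P)$ with the pointwise order. Left Kan extensions preserve compact objects, so (F1) and (F2) provide a $G$--symmetric monoidal functor
\[
\sphere[-]\colon\uPos\longrightarrow\catperf,\qquad\sphere[P]\coloneqq\uPSh(P)^{\omega}.
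\]
For a perfect--stable $H$--category $\sC$, we put $P\otimes\sC\coloneqq\sphere[P]\otimes\sC$.
\end{cons}

\begin{obs}\label{obs:posets}
We record three standard properties of presheaf categories.
\begin{enumerate}
\item For $p\in P^K$, let $[p]\in\sphere[P]_K$ be the presheaf represented by $p$. Then $\Ind^H_K[p]$ corepresents $X\mapsto X(p)^K$. These functors are jointly conservative and preserve colimits, so the objects $\Ind^H_K[p]$ generate $\sphere[P]_H$ as a thick subcategory.
\item The universal property of presheaves gives $\uFun\ex(P\otimes\sC,\D)\simeq\uFun(P,\uFun\ex(\sC,\D))$. In particular, if $P$ is discrete, then its points exhibit $P\otimes\sC$ as the indexed sum $\bigoplus_{p\in P}\sC$. Thus $\emptyset\otimes\sC\simeq0$ and $H/K\otimes\sC\simeq\Ind^H_K\Res^H_K\sC$.
\item The Ind--completion of $P\otimes\sC$ consists of the presheaves on $P$ with values in the Ind--completion of $\sC$. By \cite[Prop.~5.3.5.15]{HTT}, it follows that $\Delta^n\otimes\sC\simeq\sC^{\Delta^n}$. For $n=1$, the two vertices induce the functors $u,v\colon\sC\to\sC^{\Delta^1}$ with $u(x)=(x\xrightarrow{=}x)$ and $v(x)=(0\to x)$.
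\end{enumerate}
\end{obs}

\begin{nota}
To deal with size, call a small full $G$--subcategory $\fC\subseteq\catperf$ \textit{admissible} if it is multiplicative, is closed under finite indexed sums, and contains every $\sphere[P]$. Any small set of objects lies in an admissible subcategory. From now on we fix an admissible $\fC$, and $\sU$ denotes its stable Yoneda functor $\fC\to\uPSh(\fC)$.
\end{nota}

\begin{cons}[Assembly maps]
Let $T$ be a finite $H$--set, and consider the constant $T$--shaped diagram in $\uPos$ on the one--point poset. A cocone on it with cone point $P$ is the same as an $H$--map $T\to P^\delta$. Let $c_P\colon(P^\delta)^{\triangleright}\to\uPos$ be the cocone corresponding to the identity, whose legs are the inclusions $\{p\}\subseteq P$. For a $G$--functor $F$ from $\fC$ to a $G$--stable category and for $\sC\in\fC_H$, the \textit{assembly map} is
\[
a^F_P(\sC)\coloneqq\gamma\big(F(c_P\otimes\sC)\big)\colon\bigoplus_{p\in P}F(\sC)\longrightarrow F(P\otimes\sC).
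\]
We write $\R_\asm$ for the collection of maps in $\uPSh(\fC)$ equivalent to some $a^{\sU}_P(\sC)$, where $H$, $P$ and $\sC$ all vary. We abbreviate $a^{\sU}_P(\uSp^\omega)$ to $a_P$. As $\sU$ is symmetric monoidal, we have $a^{\sU}_P(\sC)\simeq a_P\otimes\sU(\sC)$.
\end{cons}

\begin{prop}\label{prop:norm}
Let $w\colon S\to G/H$ be a map of finite $G$--sets, let $P\in\uPos_S$, and let $\sC\in\fC_S$. Then $w_\otimes\big(a^{\sU}_P(\sC)\big)\simeq a^{\sU}_{w_*P}(w_\otimes\sC)$. In particular, $\R_\asm$ is multiplicative.
\end{prop}
\begin{proof}
Since $w_\otimes$ is symmetric monoidal and commutes with $\sU$, it suffices to show that $w_\otimes a_P\simeq a_{w_*P}$. Consider the cocone $w_\otimes c_P$ in $\uPos$. Its cone point is $w_*P$, and its other values are products of one--point posets. It therefore corresponds to an $H$--map $w_*(P^\delta)\to(w_*P)^\delta$, which we may compute on underlying sets. There, with $s$ ranging over $w^{-1}(eH)$, it sends a tuple $(p_s)$ to the point $\prod_s\{p_s\}\subseteq\prod_sP_s$. This is a bijection, so $w_\otimes c_P\simeq c_{w_*P}$.

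Now apply the $G$--symmetric monoidal functor $V\coloneqq\sU\circ\sphere[-]$. By Observation \ref{obs:comparison},
\[
w_\otimes a_P=w_\otimes\gamma(Vc_P)\simeq\gamma\big(w_\otimes(Vc_P)\big)\simeq\gamma\big(V(w_\otimes c_P)\big)\simeq\gamma(Vc_{w_*P})=a_{w_*P}.
\]
The last statement follows, since a restriction of an assembly map is an assembly map.
\end{proof}

\subsection{Additive functors}\label{subsec:additive}

\begin{defn}\label{defn:additive}
A \textit{split Karoubi sequence} is a fibre and cofibre sequence $\A\xrightarrow{i}\D\xrightarrow{p}\B$ of perfect--stable $H$--categories in which $i$ and $p$ have $H$--adjoints on both sides. The functor $i$ and the two adjoints of $p$ are fully faithful. A $G$--functor $F$ from $\fC$ to a $G$--stable category is \textit{additive} if, for all $K\leq H\leq G$:
\begin{enumerate}
\item[(A1)] it preserves the zero object of $\fC_H$;
\item[(A2)] it sends split Karoubi sequences in $\fC_H$ to cofibre sequences;
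\item[(A3)] the canonical map $\Ind^H_KF(\sC)\to F(\Ind^H_K\sC)$ is an equivalence for every $\sC\in\fC_K$.
\end{enumerate}
\end{defn}

\begin{recollect}[Semiorthogonal decompositions]\label{rec:sod}
Let $i\colon\A\to\D$ and $j\colon\B\to\D$ be fully faithful exact functors of perfect--stable $H$--categories. They form a \textit{semiorthogonal decomposition} if, for each $K\leq H$, their images generate $\D_K$ as a thick subcategory and $\map(jb,ia)\simeq0$ for all $a\in\A_K$ and $b\in\B_K$.

In this case every $x\in\D_K$ sits in a cofibre sequence $jb\to x\to ia$. Indeed, orthogonality makes such a sequence unique and functorial in $x$, so the objects admitting one form a thick subcategory. Restrictions preserve these sequences. Hence $x\mapsto a$ and $x\mapsto b$ define an $H$--left adjoint $q$ of $i$ and an $H$--right adjoint $p$ of $j$. These functors are exact and satisfy
\[
qi\simeq\id,\qquad pj\simeq\id,\qquad qj\simeq0,\qquad pi\simeq0,
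\]
and there is a cofibre sequence $jp\to\id_\D\to iq$. Every split Karoubi sequence gives a semiorthogonal decomposition, with $j$ the left adjoint of $p$.
\end{recollect}

The following is Waldhausen's argument \cite[Prop.~1.3.2]{Wal85}.

\begin{lem}\label{lem:waldhausen}
Let $F$ be a functor from $\fC_H$ to a stable category with $F(0)\simeq0$. The following are equivalent:
\begin{enumerate}
\item $F$ sends split Karoubi sequences to cofibre sequences;
\item $(Fu,Fv)\colon F(\D)\oplus F(\D)\to F(\D^{\Delta^1})$ is an equivalence for every $\D\in\fC_H$;
\item $(Fi,Fj)\colon F(\A)\oplus F(\B)\to F(\D)$ is an equivalence for every semiorthogonal decomposition in $\fC_H$.
\end{enumerate}
\end{lem}
\begin{proof}
The sequence $\D\xrightarrow{v}\D^{\Delta^1}\xrightarrow{\src}\D$ is split Karoubi and $u$ is a section of $\src$, so (1) implies (2).

Assume (2). The maps $F(\tgt)$ and $F(\src)+F(\cofib)$ from $F(\D^{\Delta^1})$ to $F(\D)$ both become the identity after precomposition with $Fu$ or with $Fv$, and so they are homotopic. Precomposing with the functor $\D\to\D^{\Delta^1}$ given by $jp\to\id_\D$, we obtain $\id\simeq Fj\circ Fp+Fi\circ Fq$. Together with the four identities in Recollections \ref{rec:sod}, this says that $Fq$ and $Fp$ are the components of an inverse to $(Fi,Fj)$. This proves (3).

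Finally, assume (3) and consider a split Karoubi sequence. Then $Fj$ induces an equivalence $F(\B)\to\cofib(Fi)$. The map $\cofib(Fi)\to F(\B)$ induced by $p$ is a retraction of it, hence also an equivalence. This proves (1).
\end{proof}

\begin{prop}\label{prop:additive}
A $G$--functor $F$ from $\fC$ to a $G$--stable category is additive if and only if $a^F_P(\sC)$ is an equivalence for all $H\leq G$, all finite $H$--posets $P$ and all $\sC\in\fC_H$.
\end{prop}
\begin{proof}
Suppose that the assembly maps are equivalences, and recall Observation \ref{obs:posets} (2) and (3). The case $P=\emptyset$ gives (A1). The case $P=\Delta^1$ gives (A2) by Lemma \ref{lem:waldhausen}. The case $P=H/K$ gives (A3) for those objects of $\fC_K$ which are restricted from $H$. This suffices, since any $\sC\in\fC_K$ is a retract of $\Res^H_K\Ind^H_K\sC$ by the double coset formula.

Conversely, let $F$ be additive. We argue by induction on the cardinality of $P$. The functor $F$ preserves finite indexed sums, by (A1), (A3) and Lemma \ref{lem:waldhausen} (3), and this settles the case of discrete $P$. Otherwise, let $M$ be the set of maximal elements of $P$ and let $Q\coloneqq P\setminus M$. Both are proper $H$--subposets.

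We claim that $\sphere[Q]\to\sphere[P]\leftarrow\sphere[M]$ is a semiorthogonal decomposition. Both functors are left Kan extensions along fully faithful functors, and so are fully faithful. Their images generate each fibre by Observation \ref{obs:posets} (1). No element of $Q$ lies above an element of $M$, so a presheaf $X$ which is left Kan extended from $Q$ vanishes on $M$. Thus $\map(\Ind^{K'}_{K}[m],X)\simeq X(m)^K\simeq0$ for all $K\leq K'\leq H$, $m\in M^K$ and $X\in\sphere[Q]_{K'}$. This proves the claim.

The functor $F(-\otimes\sC)$ on $\fC_H$ inherits condition (2) of Lemma \ref{lem:waldhausen} from $F$, because $(\Delta^1\otimes\D)\otimes\sC\simeq\Delta^1\otimes(\D\otimes\sC)$. It therefore satisfies condition (3), and so the second map in the factorisation
\[
a^F_P(\sC)\colon\bigoplus_{p\in Q}F(\sC)\oplus\bigoplus_{p\in M}F(\sC)\xrightarrow{a^F_Q(\sC)\oplus a^F_M(\sC)}F(Q\otimes\sC)\oplus F(M\otimes\sC)\longrightarrow F(P\otimes\sC)
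\]
is an equivalence. The first map is an equivalence by the inductive hypothesis.
\end{proof}

\section{Motives and norms on equivariant algebraic K--theory}\label{sec:motives}

We recall the two kinds of motives and prove that they agree in \S\ref{subsec:main}. The consequence for K--theory is drawn in \S\ref{subsec:K}.

\subsection{Pointwise motives are normed}\label{subsec:main}

\begin{defn}\label{defn:motives}
Let $\R_\pw$ be the collection of the following maps in $\uPSh(\fC)$, for all $K\leq H\leq G$:
\begin{enumerate}
\item[(R1)] the map $0\to\sU(0)$ in the fibre at $G/H$;
\item[(R2)] the map $\sU(0)\amalg_{\sU(\A)}\sU(\D)\to\sU(\B)$ for each split Karoubi sequence $\A\to\D\to\B$ in $\fC_H$;
\item[(R3)] the map $\Ind^H_K\sU(\sC)\to\sU(\Ind^H_K\sC)$ for each $\sC\in\fC_K$.
\end{enumerate}
Let $\R_\nm$ be the smallest multiplicative collection containing $\R_\pw$. We put
\[
\nmot^{\pw}(\fC)\coloneqq L_{\R_\pw}\uPSh(\fC),\qquad\nmot^{\nm}(\fC)\coloneqq L_{\R_\nm}\uPSh(\fC),\qquad\Z\coloneqq L_{\R_\pw}\sU.
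\]
The inclusion $\R_\pw\subseteq\R_\nm$ induces a functor $\Psi_\fC\colon\nmot^{\pw}(\fC)\to\nmot^{\nm}(\fC)$. Taking the colimit over the large filtered poset of admissible subcategories $\fC$, we obtain $\Z\colon\catperf\to\nmot^{\pw}$ and $\Psi\colon\nmot^{\pw}\to\nmot^{\nm}$.
\end{defn}

\begin{rmk}
Apart from (R3), which we discuss in Remark \ref{rmk:induction}, this differs from \cite[\S4.2]{Hil22} only in presentation. There one localises presheaves of spaces and then stabilises. The result has the same universal property, and the normed relations correspond since $\Sigma^\infty_+$ is $G$--symmetric monoidal. By Observation \ref{obs:comparison}, it does not matter whether one takes norms of the relations as cocones or as maps. Finally, the colimit there runs over regular cardinals $\kappa$, using the multiplicative closure of the $\kappa$--compact objects and the relations among $\kappa$--compact objects. Each such closure lies in an admissible subcategory, and each admissible subcategory consists of $\kappa$--compact objects for some $\kappa$, so the two colimits agree.
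\end{rmk}

\begin{thm}\label{thm:main}
Let $G$ be a finite group. For every admissible $\fC$, the collection $\overline{\R}_\pw$ is multiplicative and equal to $\overline{\R}_\nm$. Hence $\Psi$ is an equivalence, and $\Z\colon\catperf\to\nmot^{\pw}$ canonically refines to a $G$--symmetric monoidal functor.
\end{thm}
\begin{proof}
Let $L$ be a $G$--colimit--preserving functor from $\uPSh(\fC)$ to a presentable $G$--stable category. Then $L$ inverts $\R_\pw$ if and only if $L\sU$ is additive. By Proposition \ref{prop:additive}, this happens if and only if $L$ inverts $\R_\asm$. Therefore $\overline{\R}_\pw=\overline{\R}_\asm$.

The collection $\R_\asm$ is multiplicative by Proposition \ref{prop:norm}, and it contains the identity of each $\sU(\sC)$ as the assembly map of the one--point poset. By Lemma \ref{lem:saturation}, $\overline{\R}_\pw=\overline{\R}_\asm$ is multiplicative. It thus contains $\R_\nm$, and so equals $\overline{\R}_\nm$.

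It follows that $\Psi_\fC$ is an equivalence and, by (F3), that $L_{\R_\pw}$ is $G$--symmetric monoidal. These structures are natural in $\fC$, and filtered colimits of $G$--symmetric monoidal categories are computed on underlying $G$--categories. We conclude by passing to the colimit.
\end{proof}

\begin{rmk}[The role of induction]\label{rmk:induction}
Only (R1) and (R2) are listed in \cite[Def.~4.2.3]{Hil22}, while the proof of \cite[Lem.~4.3.3]{Hil22} uses that $\Z$ commutes with induction. We check here that including (R3) is forced. Nothing else in the article depends on this remark.

First, the normed motives are the same with or without (R3). Let $\R'$ be the multiplicative closure of (R1) and (R2). It contains the identity of $\sU(\sC)$, by (R2) for the sequence $0\to\sC\to\sC$, so $\overline{\R'}$ is multiplicative by Lemma \ref{lem:saturation}. The functor $L_{\R'}\sU$ preserves finite sums by Lemma \ref{lem:waldhausen}, so $\overline{\R'}$ contains $a_{\{0,1\}}$ for the discrete $K$--poset $\{0,1\}$ with trivial action. By Proposition \ref{prop:norm}, it then contains $\norm^H_Ka_{\{0,1\}}\simeq a_T$, where $T$ is the $H$--set of subsets of $H/K$. The singletons form an orbit $H/K\subseteq T$, so $L_{\R'}(a_{H/K})$ is a summand of the equivalence $L_{\R'}(a_T)$. Hence $\overline{\R'}$ contains every $a_{H/K}\otimes\sU(\sC)$. As in the proof of Proposition \ref{prop:additive}, it contains (R3), and so $\overline{\R'}=\overline{\R}_\nm$.

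Second, (R3) does not follow from (R1) and (R2) when $G$ is nontrivial. Let $\mathcal{F}$ be the family of proper subgroups. Define a $G$--functor $F\colon\catperf\to\uSp$ to be zero at proper subgroups, and by $F(\sC)\coloneqq\widetilde{E}\mathcal{F}\otimes\KT(\sC_e)$ at $G$. It satisfies (A1) and (A2), but $F(\Ind^G_e\mathrm{Sp}^\omega)\not\simeq0\simeq\Ind^G_eF(\mathrm{Sp}^\omega)$. If (R3) were omitted, $\Psi$ would therefore send a noninvertible map to an equivalence.
\end{rmk}

\subsection{Norms on K--theory}\label{subsec:K}

It remains to know that the unit motive corepresents K--theory. This is \cite[Thm.~C]{Hil22}, which follows \cite[\S7]{BGT13}. For completeness, and since it too depends on (R3), we give a version of the standard argument.

\begin{recollect}\label{rec:semiadditive}
Let $\E$ be an $H$--semiadditive category, with total category $\int\E\to\mathcal{O}_H\op$. An $H$--functor $X\colon\E\to\uSp$ gives an ordinary functor $X^\flat\colon\int\E\to\mathrm{Sp}$, which sends $e\in\E_{H'}$ to the fixed points $X(e)^{H'}$. By the universal property of spectral Mackey functors, $X\mapsto X^\flat$ is fully faithful on the functors preserving finite indexed products \cite[Thm.~2.8, \S5]{Nar16}, \cite[\S7]{CLL24}. Equivariant K--theory $\KG\colon\catperf\to\uSp$ is the functor of this kind for which $\KG(\D)^{H'}\simeq\KT(\D_{H'})$, where $\KT$ is connective K--theory.
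\end{recollect}

\begin{prop}\label{prop:corep}
For $\sC,\D\in\fC$, there is a $G$--natural equivalence
\[
\umap_{\nmot^{\pw}(\fC)}(\Z\sC,\Z\D)\simeq\KG\big(\uFun\ex(\sC,\D)\big).
\]
\end{prop}
\begin{proof}
For $\D\in\fC_H$, consider the presheaf $k_\D\coloneqq\KG(\uFun\ex(-,\D))$. The canonical map $\Sigma^\infty_+(-)^\simeq\to\KG$ induces a map $\eta\colon\sU(\D)\to k_\D$ which is $G$--natural in $\D$. By the Yoneda lemma, it suffices to show that $\eta$ exhibits $k_\D$ as the localisation of $\sU(\D)$.

A presheaf is local if and only if it vanishes on $0$, sends split Karoubi sequences to fibre sequences, and sends inductions to coinductions. In particular, local presheaves preserve finite indexed products. The first and third conditions are clear for $k_\D$. The second follows from Waldhausen's additivity theorem \cite[Thm.~1.4.2]{Wal85} and Lemma \ref{lem:waldhausen}, applied with target the opposite category, because $\uFun\ex(\Delta^1\otimes\sC,\D)\simeq\uFun\ex(\sC,\D)^{\Delta^1}$. So $k_\D$ is local.

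Now let $X\in\uPSh(\fC)_H$ be local, and write $x(\B)\coloneqq X(\B)^H$ for $\B\in\fC_H$. We must show that $\eta^*\colon\map(k_\D,X)\to x(\D)$ is an equivalence. Let $h_\B$ be the functor on the total category of the $H$--category $\fC\op$ which is corepresented by $\B$. It sends $\sC\in\fC_{H'}$ to the space $\Fun\ex_{H'}(\sC,\Res^H_{H'}\B)^\simeq$, which we point by the zero functor. As $x(0)\simeq0$, we have $\map(\Sigma^\infty h_\B,X^\flat)\simeq x(\B)$. The definition of $\KT$ by the iterated $\Sdot_\bullet$--construction, which commutes with $\Fun\ex_{H'}(\sC,-)$, reads
\[
k_\D^\flat\simeq\colim_n\,\Sigma^{-n}\big|\Sigma^\infty h_{\Sdot^{(n)}_\bullet\D}\big|.
\]
Here $\Sdot_0\B\simeq0$ and $\Sdot_m\B\simeq\Delta^{m-1}\otimes\B$, so all the terms lie in $\fC_H$. By Recollections \ref{rec:semiadditive}, we obtain
\[
\map(k_\D,X)\simeq\map(k_\D^\flat,X^\flat)\simeq\lim_n\,\Sigma^n\Tot x\big(\Sdot^{(n)}_\bullet\D\big),
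\]
and $\eta^*$ is the projection to the term $n=0$.

The split Karoubi sequences $\B\to\Sdot_m\B\to\Sdot_{m-1}\B$ show that $x(\Sdot_\bullet\B)$ is a reduced Segal object in the stable category $\mathrm{Sp}\op$, that is, the bar construction on $x(\B)$. Its realisation there is the suspension of $x(\B)$, which means that the canonical map $\Sigma\Tot x(\Sdot_\bullet\B)\to x(\B)$ of spectra is an equivalence. Taking for $\B$ the terms of $\Sdot^{(n)}_\bullet\D$, we see that all the transition maps in the limit are equivalences, as required.
\end{proof}

\begin{cor}\label{cor:main}
For every finite group $G$, the functor $\KG\colon\catperf\to\uSp_G$ has a canonical $G$--lax symmetric monoidal structure. It therefore induces a functor $\CAlg_G(\catperf)\to\CAlg_G(\uSp_G)$.
\end{cor}
\begin{proof}
The maps in $\R_\pw$ have compact source and target, so by (R3) the objects $\Z\sC$ are compact generators of the fibres of $\nmot^{\pw}(\fC)$. Proposition \ref{prop:corep} thus shows that the transition functors in the colimit defining $\nmot^{\pw}$ are fully faithful, and that $\KG$ is the composite
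\[
\catperf\xrightarrow{\;\Z\;}\nmot^{\pw}\xrightarrow{\;\umap(\unit,-)\;}\uSp_G.
\]
The first functor is $G$--symmetric monoidal by Theorem \ref{thm:main}. The second is right adjoint to the $G$--symmetric monoidal functor $\uSp_G\to\uPSh(\fC)\to\nmot^{\pw}$, and so it is $G$--lax symmetric monoidal by (F3).
\end{proof}

\end{document}
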